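\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{notation*}{Notation}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Vc}{\mathcal{V}}

\title{A Short Proof of the Phase Transitions\\ in the Manhattan Grid Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Jahnel, Jhawar and Vu that the Cox--Boolean model on a rectangular Poisson line process has nontrivial phase transitions, both in the intensity of the lines and in the intensity of the points on them. All sub- and supercritical regimes follow from one statement about site percolation with random row and column penalties, which also contains Hoffman's theorem on the randomly stretched lattice. We prove this statement by two inductions, one for an exponential moment and one for the probability of crossing a rectangle.
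\end{abstract}

\section*{Introduction}

Continuum percolation asks whether the union of balls centered at the points of a random point cloud has an unbounded component. For a homogeneous Poisson point process, the answer changes at a positive and finite intensity, a result that goes back to \cite{Gil61}. For Cox point processes, that is, Poisson point processes with a random intensity measure, general criteria for such a phase transition are available when the random measure satisfies a mixing condition called stabilization \cite{HJC19}.

Environments made of infinite lines violate this condition. The isotropic Poisson line process was treated very recently in \cite{HJ26}, where it is essential that the lines meeting two distant windows have their directions in a set of small measure. In the Manhattan grid, every line is horizontal or vertical, and two windows at the same height share all their horizontal lines however far apart they are. Nevertheless, Jahnel, Jhawar and Vu \cite{JJV23} proved that the Boolean model on this grid has nontrivial phase transitions.

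The difficulty of their theorem is concentrated in a lattice problem. Percolation on the randomly stretched square lattice was conjectured in \cite{JMP00} and proved by Hoffman \cite{Hof05}. His proof merges bad columns into bands, regularizes the resulting structure, and follows tree-like sets of vertices through each band. In \cite{JJV23}, the supercritical regimes are reduced to Hoffman's theorem by three discretizations. The subcritical regimes take two further discretizations and a reworking of Hoffman's construction that produces circuits. Another approach to the stretched lattice, based on \cite{KSV22}, is given in \cite{LSV23}. The simplest earlier proof that we know of is due to Hil\'ario, S\'a, Sanchis and Teixeira \cite{HSST}, who replace the bands by deterministic blocks. They control the environment through the joint law of two labels per block, and the percolation through estimates on how sets of reached vertices shrink across a defect and recover afterwards.

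In this paper we prove the theorem of \cite{JJV23} without using any of these results, and without keeping track of reached vertices at all. Each block carries one weight, and the only percolation estimate passed from scale to scale is that a rectangle is crossed with probability at least about $\e^{-\text{weight}}$. Long crossings are assembled from overlapping short ones by Harris' inequality. The obstacle is that a defect inside an overlap would be paid for twice, whereas passing to the next scale lowers a weight only by an additive amount. We therefore let crossings overlap only in half-blocks of weight zero, which we call \emph{gates}, and we lower the weight of a block only if it contains a gate.

Several ingredients are borrowed. The use of deterministic blocks whose weights are added up, lowered in favorable cases and raised by one otherwise, comes from \cite{HSST}, which is the work closest to ours. Gluing rectangle crossings is classical, and it is used in \cite{HSST23} for lattices stretched in one direction only. Our moment estimate is the generating-function argument known from the recursion $X\mapsto(X_{1}+X_{2}-1)^{+}$ of \cite{CEGM84,DR14}. The idea of selecting strips that contain many lines is taken from \cite[Section 2]{JJV23}.

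Here is a plan of the sections.
\begin{itemize}
\item Section \ref{sec:setting} contains the model, the main result (Theorem \ref{thm:main}), its companion for jointly varying parameters (Theorem \ref{thm:intensity}) and the lattice statement behind both (Theorem \ref{thm:lattice}).
\item Sections \ref{sec:super} and \ref{sec:sub} derive the supercritical and the subcritical regimes from Theorem \ref{thm:lattice}, with one discretization each.
\item Section \ref{sec:circuits} proves Theorem \ref{thm:lattice}. It does not depend on Sections \ref{sec:super} and \ref{sec:sub}.
\end{itemize}

\section{Setting and main results}\label{sec:setting}

\subsection{The Manhattan grid model and its phase transitions}

We keep the terminology of \cite{JJV23}.

\begin{defn}[Manhattan grid model]
Fix $r,\mu_{x},\mu_{y},\lambda>0$, and let $\Phi^{(x)}$ and $\Phi^{(y)}$ be independent Poisson point processes on $\R$ of intensities $\mu_{x}$ and $\mu_{y}$. The lines $\{x\}\times\R$, $x\in\Phi^{(x)}$, and $\R\times\{y\}$, $y\in\Phi^{(y)}$, are the \textbf{streets}. Each street carries an independent Poisson point process with intensity $\lambda$ per unit length. We call these points \textbf{pedestrians} and write $\Psi$ for the set of all of them. The \textbf{Manhattan grid model} (MGM) $\Xi(r,\mu_{x},\mu_{y},\lambda)$ is the union of the open disks of radius $r$ around the pedestrians. It \textbf{percolates} if it has an unbounded connected component.
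\end{defn}

Dilating the plane by $\alpha>0$ turns the parameters into $(\alpha r,\mu_{x}/\alpha,\mu_{y}/\alpha,\lambda/\alpha)$. Hence Theorems \ref{thm:main} and \ref{thm:intensity} hold for every radius once they hold for one. From now on $r=2$, and we write $\Xi(\mu_{x},\mu_{y},\lambda)$.

\begin{lem}[Monotonicity and zero--one law]\label{lem:01}
The probability that $\Xi(\mu_{x},\mu_{y},\lambda)$ percolates is nondecreasing in each parameter and takes only the values $0$ and $1$.
\end{lem}

\begin{proof}
By superposition, a parameter can be increased by adding streets or pedestrians, which enlarges $\Xi$. Next, $\Psi$ is stationary. For $t>2n$, no horizontal or vertical line meets both $[-n,n]^{2}$ and $(t,t)+[-n,n]^{2}$, so the restrictions of $\Psi$ to these squares are independent. Thus $\Psi$ is mixing under diagonal shifts, and every translation-invariant event is trivial.
\end{proof}

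The following is the main theorem of \cite{JJV23}, where it is Theorem 3.

\begin{thm}[Sub- and supercritical regimes]\label{thm:main}\
\begin{enumerate}
\item Given $\lambda>0$, there is $\mu_{c}(\lambda)\in(0,\infty)$ such that $\Xi(\mu,\mu,\lambda)$ percolates with probability $1$ for $\mu>\mu_{c}(\lambda)$ and with probability $0$ for $\mu<\mu_{c}(\lambda)$.
\item Given $\mu_{x},\mu_{y}>0$, there is $\lambda_{c}(\mu_{x},\mu_{y})\in(0,\infty)$ such that $\Xi(\mu_{x},\mu_{y},\lambda)$ percolates with probability $1$ for $\lambda>\lambda_{c}(\mu_{x},\mu_{y})$ and with probability $0$ for $\lambda<\lambda_{c}(\mu_{x},\mu_{y})$.
\item Given $\mu_{x},\lambda>0$, the model $\Xi(\mu_{x},\mu_{y},\lambda)$ percolates with probability $1$ for all large $\mu_{y}$.
\end{enumerate}
\end{thm}

\begin{proof}
Part 3 is Corollary \ref{cor:super}(b). For Parts 1 and 2, Lemma \ref{lem:01} leaves us to show that both phases occur. Proposition \ref{prop:sub} rules out percolation for small $\mu$ in Part 1 and for small $\lambda$ in Part 2. Percolation for large $\mu$ follows from Part 3 with $\mu_{x}=1$ and monotonicity, and percolation for large $\lambda$ is Corollary \ref{cor:super}(a).
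\end{proof}

We also recover \cite[Theorem 7]{JJV23}, which concerns the mean number $\rho=2\mu\lambda$ of pedestrians per unit area.

\begin{thm}[Transition in the total intensity]\label{thm:intensity}
There is $\rho_{c}\in(0,\infty)$ such that $\Xi(\mu,\mu,\lambda)$ has the following properties.
\begin{enumerate}
\item It percolates almost surely whenever $2\mu\lambda>\rho_{c}$.
\item For each $\rho\in(0,\rho_{c})$, there are $\mu,\lambda$ with $2\mu\lambda=\rho$ for which it almost surely does not percolate.
\item For each $\rho>0$, it percolates almost surely if $2\mu\lambda=\rho$ and $\lambda$ is large enough.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\rho_{c}$ be the supremum of $2\mu\lambda$ over all pairs $(\mu,\lambda)$ without percolation. It is positive by Proposition \ref{prop:sub} and finite by Corollary \ref{cor:super}(c). Parts 1 and 2 now follow from Lemma \ref{lem:01}, and Part 3 is Corollary \ref{cor:super}(d).
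\end{proof}

\subsection{The penalized lattice}

Paths, clusters and circuits in $\Z^{2}$ always refer to nearest-neighbor adjacency.

\begin{defn}[Penalized lattice]
Let $A_{i}^{(x)}$ and $A_{j}^{(y)}$, $i,j\in\Z$, be independent random variables with values in $[0,\infty)$, not necessarily identically distributed. We call them \textbf{penalties}. In the \textbf{penalized lattice}, conditionally on the penalties, the sites $(i,j)\in\Z^{2}$ are open independently with probabilities $\exp(-A_{i}^{(x)}-A_{j}^{(y)})$.
\end{defn}

\begin{thm}[Infinite cluster and circuits]\label{thm:lattice}
There is a universal constant $K\geq3$ with the following property. If
\begin{equation}
\E\big[\e^{KA_{i}^{(x)}}\big]\leq4\qquad\text{and}\qquad\E\big[\e^{KA_{j}^{(y)}}\big]\leq4\qquad\text{for all }i,j\in\Z,\label{eq:moment}
\end{equation}
then almost surely the penalized lattice has an infinite open cluster, and every finite set is surrounded by an open circuit.
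\end{thm}

The letter $K$ denotes this constant throughout.

\begin{example}[Randomly stretched lattice]
In the model of \cite{JMP00,Hof05}, there are independent positive random variables $N_{i}^{(x)},N_{j}^{(y)}$. Given these, bonds are independent, and those from $(i,j)$ to $(i+1,j)$ and to $(i,j+1)$ are open with probabilities $p^{N_{i}^{(x)}}$ and $p^{N_{j}^{(y)}}$. Call $(i,j)$ open if both of these bonds are open. This is a penalized lattice with penalties $N_{i}^{(x)}\log(1/p)$ and $N_{j}^{(y)}\log(1/p)$, and adjacent open sites are joined by an open bond. If some exponential moment of the $N_{i}^{(x)},N_{j}^{(y)}$ is uniformly bounded, then \eqref{eq:moment} holds for $p$ close to $1$ by Jensen's inequality. So Theorem \ref{thm:lattice} contains both Hoffman's theorem and the version with circuits proved in \cite[Section 4]{JJV23}.
\end{example}

\subsection{Outlook}

We have not tried to optimize $K$, and we do not address the conjectures in \cite[Section 1.4]{JJV23}. Our gluing step relies on planarity and on paths being unoriented. The method of \cite{HSST} also covers oriented models, about which we make no claim.

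\section{Existence of supercritical regimes}\label{sec:super}

One criterion covers all the parameter ranges that we need.

\begin{prop}[Criterion for percolation]\label{prop:super}
Let $m_{x},m_{y}\geq1$ be integers, and put
\[
\pi_{x}:=\P\big(\Phi^{(x)}([0,1))\geq m_{x}\big),\qquad\pi_{y}:=\P\big(\Phi^{(y)}([0,1))\geq m_{y}\big).
\]
Then $\Xi(\mu_{x},\mu_{y},\lambda)$ percolates almost surely provided that
\begin{equation}
2K\e^{-\lambda m_{y}}\leq\pi_{x}\qquad\text{and}\qquad2K\e^{-\lambda m_{x}}\leq\pi_{y}.\label{eq:super}
\end{equation}
\end{prop}

\begin{proof}
Let $\dots<x_{-1}<0\leq x_{0}<x_{1}<\dots$ be the integers $x$ with $\Phi^{(x)}([x,x+1))\geq m_{x}$, and define $(y_{j})_{j\in\Z}$ in the same way from $\Phi^{(y)}$ and $m_{y}$. Call $z\in\Z^{2}$ \emph{occupied} if $z+[0,1)^{2}$ contains a pedestrian. In that case $z+[0,1]^{2}\subset\Xi$, because $r=2$. The L-shaped sets
\[
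\Gamma_{i,j}:=\{(x,y_{j})\in\Z^{2}:x_{i}\leq x<x_{i+1}\}\cup\{(x_{i},y)\in\Z^{2}:y_{j}\leq y<y_{j+1}\}
\]
are connected and pairwise disjoint, and $\Gamma_{i,j}$ is adjacent to $\Gamma_{i+1,j}$ and to $\Gamma_{i,j+1}$. Declare $(i,j)$ open if all points of $\Gamma_{i,j}$ are occupied. An infinite open cluster then yields an unbounded component of $\Xi$.

Put $p_{x}:=1-\e^{-\lambda m_{x}}$ and $p_{y}:=1-\e^{-\lambda m_{y}}$. Given the streets, the points of $\Z^{2}$ are occupied independently, those of the form $(x,y_{j})$ with probability at least $p_{y}$ and those of the form $(x_{i},y)$ with probability at least $p_{x}$. So the sites $(i,j)$ are open independently with probabilities at least $p_{y}^{x_{i+1}-x_{i}}p_{x}^{y_{j+1}-y_{j}}$. The open sites therefore dominate the penalized lattice with
\[
A_{i}^{(x)}:=(x_{i+1}-x_{i})\log(1/p_{y}),\qquad A_{j}^{(y)}:=(y_{j+1}-y_{j})\log(1/p_{x}).
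\]

It remains to check \eqref{eq:moment}. The gaps $x_{i+1}-x_{i}$ are independent. For $i\neq-1$ they are distributed as a geometric variable $T$ on $\{1,2,\dots\}$ with success probability $\pi_{x}$, while $x_{0}-x_{-1}+1$ is a sum of two independent copies of $T$. By Bernoulli's inequality and \eqref{eq:super}, we have $1-p_{y}^{K}\leq K\e^{-\lambda m_{y}}\leq\pi_{x}/2$. Hence, for every $i$,
\[
\E\big[\e^{KA_{i}^{(x)}}\big]\leq\E\big[p_{y}^{-KT}\big]^{2}=\Big(\frac{\pi_{x}}{\pi_{x}-(1-p_{y}^{K})}\Big)^{2}\leq4.
\]
The same holds for $A_{j}^{(y)}$, and Theorem \ref{thm:lattice} applies.
\end{proof}

\begin{cor}[Supercritical regimes]\label{cor:super}
The MGM percolates almost surely in each of these cases:
\begin{enumerate}
\item[(a)] $\mu_{x},\mu_{y}$ are fixed and $\lambda$ is large enough;
\item[(b)] $\mu_{x},\lambda$ are fixed and $\mu_{y}$ is large enough;
\item[(c)] $\mu_{x}=\mu_{y}=\mu$ and $\rho=2\mu\lambda$ exceeds a universal constant;
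\item[(d)] $\mu_{x}=\mu_{y}=\mu$, the value of $\rho=2\mu\lambda$ is fixed and $\lambda$ is large enough.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), take $m_{x}=m_{y}=1$. For (b), first choose $m_{x}$ with $2K\e^{-\lambda m_{x}}\leq1/2$. This fixes $\pi_{x}>0$, and we choose $m_{y}$ with $2K\e^{-\lambda m_{y}}\leq\pi_{x}$. For large $\mu_{y}$ we have $\pi_{y}\geq1/2$, so \eqref{eq:super} holds.

For (c) and (d), take $m_{x}=m_{y}=m:=\lceil\mu/2\rceil$. The Paley--Zygmund inequality gives $\pi_{x}=\pi_{y}\geq\mu/(4+4\mu)$. Since $\lambda m\geq\max\{\lambda,\rho/4\}$ and $1/\mu=2\lambda/\rho$,
\[
\frac{\e^{-\lambda m}}{\pi_{x}}\leq4\e^{-\max\{\lambda,\rho/4\}}+\frac{8\lambda\e^{-\lambda}}{\rho}.
\]
The right-hand side tends to $0$ as $\rho\to\infty$, uniformly in $\lambda$, and also as $\lambda\to\infty$ for fixed $\rho$.
\end{proof}

\section{Existence of subcritical regimes}\label{sec:sub}

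For the vacant set, the penalized lattice appears directly.

\begin{prop}[Criterion for absence of percolation]\label{prop:sub}
If $4\max\{\mu_{x},\mu_{y}\}\,(\e^{4K\lambda}-1)\leq1$, then almost surely $\Xi(\mu_{x},\mu_{y},\lambda)$ does not percolate.
\end{prop}

\begin{proof}
Declare $(i,j)$ open if the square $[4i,4i+4)\times[4j,4j+4)$ contains no pedestrian. This is exactly the penalized lattice with
\[
A_{i}^{(x)}:=4\lambda\,\Phi^{(x)}\big([4i,4i+4)\big),\qquad A_{j}^{(y)}:=4\lambda\,\Phi^{(y)}\big([4j,4j+4)\big).
\]
We have $\E[\e^{KA_{i}^{(x)}}]=\exp(4\mu_{x}(\e^{4K\lambda}-1))\leq\e<4$, and likewise for $A_{j}^{(y)}$. By Theorem \ref{thm:lattice}, almost surely every finite set is surrounded by an open circuit. The segment joining the centers of two adjacent empty squares has distance at least $2=r$ from every pedestrian, so it avoids $\Xi$. Thus every point of the plane lies inside a closed polygon that avoids $\Xi$, and all components of $\Xi$ are bounded.
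\end{proof}

\section{Existence of an infinite cluster and of large circuits}\label{sec:circuits}

We now prove Theorem \ref{thm:lattice}.

\begin{notation*}
In this section, intervals are intervals of integers. For finite intervals $I$ and $J$, let $\Hc(I\times J)$ be the event that an open path in $I\times J$ joins the leftmost column of this rectangle to its rightmost column. Let $\Vc(I\times J)$ be the corresponding event for the bottom and top rows. We write $\P_{A}$ for the conditional law given all penalties, and $\E[X;E]$ for $\E[X\mathbf{1}_{E}]$.
\end{notation*}

We use two classical facts, see \cite{Har60} and \cite[Sections 2.2 and 11.7]{Gri99}. The first is Harris' inequality: under a product measure such as $\P_{A}$, the probability of an intersection of finitely many increasing events is at least the product of their probabilities. The second is planarity: a horizontal and a vertical crossing of the same rectangle share a site, and lengthwise crossings of the four sides of a square annulus together contain a circuit around its hole.

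\subsection{Blocks and weights}

For $k\geq1$, put
\[
L_{k}:=10^{k},\qquad\eps_{k}:=L_{k}^{-2},\qquad\theta_{k}:=1-\big(1-\e^{-2k-1}\big)^{L_{k}/2}.
\]
The base $10$ is chosen because it is even and $\e^{2}<10<\e^{3}$. Fix $k_{0}\geq1$ such that for all $k\geq k_{0}$,
\begin{equation}
2\e^{-3k}L_{k}^{-2}+\e^{3}L_{k}^{-4}\leq L_{k+1}^{-3}\qquad\text{and}\qquad\theta_{k}^{5}\geq\e^{-\eps_{k+1}}.\label{eq:k0}
\end{equation}
The first inequality reads $2(10/\e^{3})^{k}+\e^{3}10^{-k}\leq10^{-3}$, so it holds for large $k$. So does the second, because $1-\theta_{k}\leq\exp\big(-(10/\e^{2})^{k}/(2\e)\big)$ decays doubly exponentially. Then fix $K\geq3$ such that
\begin{equation}
4\exp\big(-(K-3)\eps_{k_{0}}/2\big)\leq L_{k_{0}}^{-3}.\label{eq:K}
\end{equation}

Let $\ell_{k_{0}}:=1$ and $\ell_{k+1}:=L_{k}\ell_{k}$. For $k\geq k_{0}$, a \textbf{$k$-block} is an interval $[m\ell_{k},(m+1)\ell_{k})$ with $m\in\Z$. Thus $k_{0}$-blocks are single points, and each $(k+1)$-block splits into a left and a right \textbf{half}, each made of $L_{k}/2$ consecutive $k$-blocks.

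\begin{defn}[Weights and gates]\label{def:weights}
Let $(A_{i})_{i\in\Z}$ be one of the two sequences of penalties. The \textbf{weight} of a $k_{0}$-block is
\[
w_{k_{0}}(\{i\}):=A_{i}\,\mathbf{1}\{A_{i}>\eps_{k_{0}}/2\}.
\]
Once $w_{k}$ is defined on $k$-blocks, extend it additively to finite unions of $k$-blocks. A half $G$ of a $(k+1)$-block is a \textbf{gate} if $w_{k}(G)=0$. The weight of a $(k+1)$-block $B$ is
\[
w_{k+1}(B):=\begin{cases}
\max\{w_{k}(B)-k,\,0\} & \text{if at least one half of }B\text{ is a gate},\\
w_{k}(B)+1 & \text{otherwise}.
\end{cases}
\]
We write $w_{k}^{(x)}$ and $w_{k}^{(y)}$ for the weights built from $A^{(x)}$ and $A^{(y)}$.
\end{defn}

The weight of a block depends only on the penalties inside it, so distinct $k$-blocks have independent weights.

\begin{lem}[Positive weights are rare]\label{lem:weights}
Assume \eqref{eq:moment}. For either sequence of penalties, every $k\geq k_{0}$ and every $k$-block $B$,
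\[
\E\big[\e^{3w_{k}(B)};\,w_{k}(B)>0\big]\leq L_{k}^{-3}.
\]
In particular, $\P(w_{k}(B)>0)\leq L_{k}^{-3}$.
\end{lem}

\begin{proof}
For $k=k_{0}$ and $B=\{i\}$, the left-hand side is at most $\e^{-(K-3)\eps_{k_{0}}/2}\,\E[\e^{KA_{i}}]$, and \eqref{eq:K} applies.

Suppose that the claim holds for $k$. Let $B$ be a $(k+1)$-block and $D$ one of its halves. Summing over the possible nonempty sets of $k$-blocks of positive weight in $D$ and using independence, we get
\[
\E\big[\e^{3w_{k}(D)};\,w_{k}(D)>0\big]\leq\big(1+L_{k}^{-3}\big)^{L_{k}/2}-1\leq L_{k}^{-2}.
\]
If $w_{k+1}(B)>0$, there are two possibilities. Either exactly one half $D$ has positive weight, and $w_{k+1}(B)=w_{k}(D)-k$. Or both halves $D,D'$ have positive weight, and $w_{k+1}(B)=w_{k}(D)+w_{k}(D')+1$. The halves are independent, so by \eqref{eq:k0},
\[
\E\big[\e^{3w_{k+1}(B)};\,w_{k+1}(B)>0\big]\leq2\e^{-3k}L_{k}^{-2}+\e^{3}L_{k}^{-4}\leq L_{k+1}^{-3}.\qedhere
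\]
\end{proof}

\subsection{Crossing rectangles}

If $I$ is a union of $n$ distinct $k$-blocks, we define its \textbf{costs} by
\[
c_{k}^{(x)}(I):=n\eps_{k}+w_{k}^{(x)}(I),\qquad c_{k}^{(y)}(I):=n\eps_{k}+w_{k}^{(y)}(I).
\]
Both are additive in $I$. The next lemma holds for every realization of the penalties.

\begin{lem}[Crossing probabilities]\label{lem:crossing}
Let $k\geq k_{0}$, let $I$ be a union of $n\geq1$ consecutive $k$-blocks, and let $J$ be a $k$-block. Then
\begin{align*}
\P_{A}\big(\Hc(I\times J)\big) & \geq\exp\big(-c_{k}^{(x)}(I)\big)\qquad\text{if }w_{k}^{(y)}(J)=0,\\
\P_{A}\big(\Vc(J\times I)\big) & \geq\exp\big(-c_{k}^{(y)}(I)\big)\qquad\text{if }w_{k}^{(x)}(J)=0.
\end{align*}
\end{lem}

\begin{proof}
We prove both bounds together by induction on $k$. By symmetry, it suffices to derive the first one at each level.

For $k=k_{0}$, we have $J=\{j\}$ with $A_{j}^{(y)}\leq\eps_{k_{0}}/2$, and $A_{i}^{(x)}\leq w_{k_{0}}^{(x)}(\{i\})+\eps_{k_{0}}/2$ for all $i$. So the whole row $I\times\{j\}$ is open with probability at least $\exp(-c_{k_{0}}^{(x)}(I))$.

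For the induction step, note that $f(t):=1-(1-t)^{L_{k}/2}$ is increasing and concave on $[0,1]$ with $f(0)=0$. Hence $f(\e^{-h}t)\geq\e^{-h}f(t)$ for $h\geq0$, and the choice $t=\e^{-2k-1}$ gives:
\begin{equation}
\parbox{0.8\textwidth}{If each of $L_{k}/2$ independent events has probability at least $\e^{-h-2k-1}$, where $h\geq0$, then their union has probability at least $\theta_{k}\e^{-h}$.}\label{eq:trials}
\end{equation}
Assume the lemma for $k$. Let $I$ be a union of $n$ consecutive $(k+1)$-blocks, and let $J$ be a $(k+1)$-block with $w_{k+1}^{(y)}(J)=0$. By Definition \ref{def:weights},
\begin{equation}
\text{some half of }J\text{ is a gate for }A^{(y)},\qquad\text{and}\qquad w_{k}^{(y)}(J)\leq k.\label{eq:J}
\end{equation}
Among the $2n$ halves of the $(k+1)$-blocks of $I$, let $G_{1},\dots,G_{g}$ be the gates for $A^{(x)}$, listed from left to right, so that $0\leq g\leq2n$. For $0\leq s\leq g$, let $I_{s}$ be the interval from the left end of $G_{s}$ to the right end of $G_{s+1}$, with the convention that $I_{0}$ starts at the left end of $I$ and $I_{g}$ stops at the right end of $I$. See Figure \ref{fig:gluing}.

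\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.2cm,y=1cm]
\foreach \xa/\idx in {1/1,4/2,7/3}{
  \fill[black!12] (\xa,0) rectangle (\xa+1,2);
  \draw[very thick] (\xa+0.4,0) .. controls (\xa+0.9,0.7) and (\xa+0.1,1.3) .. (\xa+0.6,2);
  \node[below] at (\xa+0.5,0) {$G_{\idx}$};}
\draw (0,0) rectangle (10,2);
\node[left] at (0,1) {$J$};
\foreach \xa in {2,4,6,8}{\draw[dashed] (\xa,0) -- (\xa,2);}
\foreach \xa/\xb/\ya in {0/2/0.5,1/5/1.5,4/8/0.6,7/10/1.4}{
  \draw[very thick,blue] (\xa,\ya) .. controls (\xa+0.8,\ya+0.4) and (\xb-0.8,\ya-0.4) .. (\xb,\ya);}
\foreach \xa/\xb/\ya/\idx in {0/2/2.3/0,1/5/2.7/1,4/8/2.3/2,7/10/2.7/3}{
  \draw[|-|] (\xa,\ya) -- node[fill=white,inner sep=1pt] {$I_{\idx}$} (\xb,\ya);}
\end{tikzpicture}
\caption{\label{fig:gluing}The rectangle $I\times J$ for $n=5$ and $g=3$. Dashed lines separate the $(k+1)$-blocks. The intervals $I_{s}$ overlap only in gates (gray), so no weight is counted twice.}
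\end{figure}

\emph{Step 1: Vertical crossings of the gates.} The rectangle $G_{s}\times J$ consists of $L_{k}/2$ disjoint rectangles $Q\times J$, where $Q$ is a $k$-block with $w_{k}^{(x)}(Q)=0$. By \eqref{eq:J}, we have $c_{k}^{(y)}(J)\leq L_{k}\eps_{k}+k\leq k+1$. So the induction hypothesis and \eqref{eq:trials} with $h=0$ give
\begin{equation}
\P_{A}\big(\Vc(G_{s}\times J)\big)\geq\theta_{k}\qquad(1\leq s\leq g).\label{eq:vertical}
\end{equation}

\emph{Step 2: Horizontal crossings from gate to gate.} Let $h_{s}$ be the sum of $w_{k+1}^{(x)}(B)$ over those $(k+1)$-blocks $B$ that have a non-gate half inside $I_{s}$. Each non-gate half lies in exactly one $I_{s}$, and the two halves of a block without a gate lie in the same one. Therefore
\begin{equation}
h_{0}+\dots+h_{g}\leq w_{k+1}^{(x)}(I).\label{eq:once}
\end{equation}
The interval $I_{s}$ consists of whole $(k+1)$-blocks without a gate and of parts of at most two further $(k+1)$-blocks, namely those containing $G_{s}$ and $G_{s+1}$. We bound their contributions to $c_{k}^{(x)}(I_{s})$.
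\begin{itemize}
\item A block $B$ without a gate contributes $L_{k}\eps_{k}+w_{k}^{(x)}(B)\leq w_{k+1}^{(x)}(B)$, and it is counted in $h_{s}$.
\item A block $B$ with a gate contributes at most $L_{k}\eps_{k}$, plus $w_{k}^{(x)}(B)\leq w_{k+1}^{(x)}(B)+k$ if it has a non-gate half inside $I_{s}$. In that case it is counted in $h_{s}$.
\end{itemize}
Since $2L_{k}\eps_{k}\leq1$, we obtain
\[
c_{k}^{(x)}(I_{s})\leq h_{s}+2k+1.
\]
By \eqref{eq:J}, there are $L_{k}/2$ distinct $k$-blocks $Q\subset J$ with $w_{k}^{(y)}(Q)=0$. Applying the induction hypothesis to the disjoint rectangles $I_{s}\times Q$ and then using \eqref{eq:trials}, we get
\begin{equation}
\P_{A}\big(\Hc(I_{s}\times J)\big)\geq\theta_{k}\e^{-h_{s}}\qquad(0\leq s\leq g).\label{eq:horizontal}
\end{equation}

\emph{Step 3: Gluing.} Suppose that all $2g+1\leq5n$ events in \eqref{eq:vertical} and \eqref{eq:horizontal} occur. For $1\leq s\leq g$, the horizontal crossings of $I_{s-1}\times J$ and $I_{s}\times J$ both traverse $G_{s}\times J$, so both meet its vertical crossing. Hence $\Hc(I\times J)$ occurs. By Harris' inequality, \eqref{eq:once} and \eqref{eq:k0},
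\[
\P_{A}\big(\Hc(I\times J)\big)\geq\theta_{k}^{5n}\,\e^{-(h_{0}+\dots+h_{g})}\geq\exp\big(-n\eps_{k+1}-w_{k+1}^{(x)}(I)\big)=\exp\big(-c_{k+1}^{(x)}(I)\big).\qedhere
\]
\end{proof}

\subsection{Annuli and conclusion}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
For $k\geq k_{0}$, the interval $U_{k}:=[-2\ell_{k+1},2\ell_{k+1})$ is a union of $4L_{k}$ consecutive $k$-blocks, two of which are $J_{k}^{+}:=[\ell_{k},2\ell_{k})$ and $J_{k}^{-}:=[-2\ell_{k},-\ell_{k})$. Consider the event
\[
E_{k}:=\Hc(U_{k}\times J_{k}^{+})\cap\Hc(U_{k}\times J_{k}^{-})\cap\Vc(J_{k}^{+}\times U_{k})\cap\Vc(J_{k}^{-}\times U_{k}).
\]
By Lemma \ref{lem:weights}, we have $w_{k}^{(x)}(U_{k})=w_{k}^{(y)}(U_{k})=0$ except with probability at most $8L_{k}\cdot L_{k}^{-3}$. When both weights vanish, Lemma \ref{lem:crossing} shows that each of the four crossings fails with $\P_{A}$-probability at most $1-\e^{-4L_{k}\eps_{k}}\leq4L_{k}^{-1}$. Hence
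\[
\P(E_{k}^{c})\leq8L_{k}^{-2}+16L_{k}^{-1}.
\]
By the Borel--Cantelli lemma, almost surely $E_{k}$ occurs for all large $k$.

On $E_{k}$, the four crossings form a connected set that contains an open circuit around $[-\ell_{k},\ell_{k})^{2}$. As $\ell_{k}\to\infty$, every finite set is surrounded by such a circuit. Moreover, $J_{k+1}^{+}\subset U_{k}$ and $J_{k}^{+}\subset U_{k+1}$. So on $E_{k}\cap E_{k+1}$, the horizontal crossing of $U_{k}\times J_{k}^{+}$ and the vertical crossing of $J_{k+1}^{+}\times U_{k+1}$ both traverse $J_{k+1}^{+}\times J_{k}^{+}$, and they meet there. The crossings at all large levels thus belong to one open cluster, which is infinite.
\end{proof}

\end{document}
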